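\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}_{\loc}}
\newcommand{\VMO}{\mathrm{VMO}_{\loc}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\restr}{\,\llcorner\,}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[A Rellich identity and two Poisson kernels]{The two phase problem for Poisson kernels via a Rellich identity}
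\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bortz, Engelstein, Goering, Toro and Zhao proved that two complementary domains with a common Ahlfors regular boundary are vanishing chord-arc domains exactly when the logarithms of both Poisson kernels are locally in VMO. We give a short, self-contained proof of both implications. It combines blow-ups with one Rellich identity, and uses no singular integrals, uniform rectifiability or auxiliary domains.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in analysis on rough domains is that the shape of a boundary can be read from its harmonic measure (see \cite{Tol26} for a survey of the surrounding theory). Below the continuous threshold, the correspondence is between the mean oscillation of the unit normal and that of the logarithm of the Poisson kernel $k$. This paper concerns its two phase form, where one has information on the kernels of both sides and no flatness is assumed.

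Jerison and Kenig \cite{JK82b} proved that $\log k\in\mathrm{VMO}$ in $C^1$ domains. Kenig and Toro extended this to vanishing chord-arc domains \cite{KT97}, and proved the converse for domains that are sufficiently flat to begin with \cite{KT99,KT03}. Without flatness one kernel is in general not enough; see \cite{AMT17}. In \cite{KT06} Kenig and Toro showed that two kernels suffice in two-sided chord-arc domains. Bortz and Hofmann \cite{BH16} used layer potentials to control the normal when the boundary is uniformly rectifiable and agrees almost everywhere with the measure theoretic boundary. Related results on the ratio of the two harmonic measures are in \cite{PT20,TT24}. Finally, Bortz, Engelstein, Goering, Toro and Zhao obtained the following characterization, which we reprove.

\begin{theorem}[{\cite[Theorem 1.1]{BEGTZ}}]\label{t:main}
Let $n\ge3$. Let $\om^+\subset\rn$ and $\om^-=\rn\setminus\overline{\om^+}$ be domains with the same boundary $\Sigma$. Assume that $\Sigma$ is $(n-1)$-Ahlfors regular, and put $\sigma=\Hn\restr\Sigma$. The following are equivalent.
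\begin{itemize}
\item[(i)] $\om^+$ and $\om^-$ are vanishing chord-arc domains. In particular, the unit normal $\nu$ belongs to $\VMO(\sigma)$.
\item[(ii)] For some poles $X^\pm\in\om^\pm$, the harmonic measures of $\om^\pm$ have the form $\omega^\pm=k^\pm\sigma$ with $\log k^\pm\in\VMO(\sigma)$.
\end{itemize}
\end{theorem}

We also obtain the version with small constants, with a threshold that does not depend on the poles; see Theorem \ref{t:quant}.

The proof of (ii)$\Rightarrow$(i) in \cite{BEGTZ} first produces corkscrew balls and builds auxiliary uniformly rectifiable domains. It controls $\nu$ through $L^2$ bounds and jump relations for the Riesz transform, and then gets flatness from a height bound of De Giorgi type. The implication (i)$\Rightarrow$(ii) is quoted there from Kenig and Toro, whose argument relies on the Semmes decomposition and on harmonic measure in Lipschitz domains. We use none of these results. Our tools are classical potential theory, the John--Nirenberg inequality, and the theorems of De Giorgi and Federer on sets of finite perimeter.

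The idea is as follows. Under (ii), the difference of the two Green functions blows up to a linear function $c\,y\cdot e$. This gives flatness at once, and shows that the rescaled surface measures converge to $c$ times the area measure of the plane $e^\perp$. Small oscillation of $\nu$ amounts to $c=1$. Now the Green function $u$ of $\om^+$ satisfies the Rellich identity
\[
\int\phi\,k^2\nu\,d\sigma=\int\big(|\nabla u|^2\nabla\phi-2(\nabla u\cdot\nabla\phi)\nabla u\big)\,dy,
\]
where $\nu$ is the inner normal. In the blow-up $k\to1$, so the left side tends to $e\int_{e^\perp}\phi$ by the Gauss--Green formula. The right side tends to $c^2e\int_{e^\perp}\phi$. Hence $c=1$. For the converse we read the identity the other way: if $\nu\to e$, it forces $k\to1$. The integrability of $k$ needed for this comes from choosing a smallest ball in which the conclusion fails.

Several ingredients have earlier sources. Subtracting the blow-ups of the two Green functions is the idea of \cite{KT06}. The use of Rellich identities to estimate Poisson kernels goes back to Jerison and Kenig \cite{JK82b}, and such identities are also used in the one phase theory \cite{KT99,KT03}. For weak solutions of the Bernoulli problem the identity expresses stationarity under domain variations, which was proved by Weiss \cite{Wei98}; see also \cite{DR26}. Our proof of it tests the equation with a regularized derivative and blows up at reduced boundary points, as in \cite[Theorem 4.8]{AC81}. Figalli and Zhang \cite{FZ24} follow a similar scheme in Serrin's problem. What we add is a direct proof of the identity for $k\in L^2_{\loc}$ with no quantitative rectifiability, its use to determine $c$, and the smallest ball argument for the converse.

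Section \ref{s:prelim} collects definitions and classical facts, and Section \ref{s:rellich} proves the identity. Section \ref{s:ktonu} contains the argument for (ii)$\Rightarrow$(i), and Section \ref{s:nutok} the argument for (i)$\Rightarrow$(ii). The theorem is deduced in Section \ref{s:results}. A reader who is content to quote (i)$\Rightarrow$(ii), as is done in \cite{BEGTZ}, can omit Section \ref{s:nutok} and Appendix \ref{s:carleson}.

\section{Preliminaries}\label{s:prelim}

By a \emph{pair} we mean domains $\om^\pm$ as in Theorem \ref{t:main}, together with poles $X^\pm\in\om^\pm$. The two sides play symmetric roles, and we often drop the superscript $+$. Ahlfors regularity means that
\[
C_A^{-1}r^{n-1}\le\sigma(B(x,r))\le C_Ar^{n-1}\qquad\text{for } x\in\Sigma,\ 0<r<\diam\Sigma .
\]
Constants $C$ depend on $n$, $C_A$ and any displayed subscripts. We write $B_R=B(0,R)$, and $\phi$ denotes a function in $C_c^\infty(\rn)$. For $p\in\rn$ and a unit vector $e$ we set
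\[
\ell_p(y)=\max(y\cdot p,0),\qquad H_e=\{y: y\cdot e>0\},\qquad \lambda_e=\Hn\restr e^\perp .
\]
Thus $\Delta\ell_e=\lambda_e$ and $D1_{H_e}=e\lambda_e$.

\begin{definition}[BMO and VMO]
For a ball $B$ centered on $\Sigma$, let $f_B=\fint_Bf\,d\sigma$ and $\osc(f,B)=(\fint_B|f-f_B|^2d\sigma)^{1/2}$. Put
\[
[f]_{x,R}=\sup\{\osc(f,B(y,s)):\ y\in\Sigma\cap B(x,R),\ 0<s\le R\},\qquad [f]_R=[f]_{0,R}.
\]
We say that $f\in\BMO$ \emph{with constant} $\kappa$ if, for each compact $K\subset\Sigma$, we have $\osc(f,B)\le\kappa$ for all sufficiently small balls $B$ centered on $K$. If this holds for every $\kappa>0$, then $f\in\VMO$.
\end{definition}

There are $\Lambda\ge1$ and $\kappa_0>0$, depending only on $n$ and $C_A$, such that for $f>0$ and $B=B(x,r)$ with $x\in\Sigma$,
\begin{equation}\label{e:JN}
[\log f]_{x,\Lambda r}\le\kappa\le\kappa_0\quad\Longrightarrow\quad\fint_B\big|(f/f_B)^{\pm1}-1\big|^4d\sigma\le C\kappa^4 .
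\end{equation}
Indeed, for $g=\log f$ the John--Nirenberg inequality gives $\fint_B\exp(|g-g_B|/C\kappa)\,d\sigma\le C$; see \cite[Theorem 5.2]{ABKY}, whose proof involves only balls inside $11B$. This yields \eqref{e:JN} with $\exp g_B$ in place of $f_B$, and hence also $f_B=(1+O(\kappa))\exp g_B$.

Since $\sigma$ is locally finite, $\om$ has locally finite perimeter, and $D1_\om=\nu\,\Hn\restr\partial^*\om$. Here $\partial^*\om\subset\Sigma$ is the reduced boundary and $\nu$ is the \emph{inner} unit normal. We use two classical theorems \cite[Chapter 5]{EG92}.
\begin{itemize}
\item (De Giorgi) If $x\in\partial^*\om$, then as $\eps\to0$ the sets $(\om-x)/\eps$ converge in $L^1_{\loc}$ to $H_{\nu(x)}$, and their perimeter measures converge weakly to $\lambda_{\nu(x)}$.
\item (Federer) $\sigma$-almost every point at which both $\om^+$ and $\om^-$ have positive upper density belongs to $\partial^*\om$.
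\end{itemize}

\begin{definition}[Flatness and chord-arc domains]\label{d:flat}
Let $0<\delta\le\frac12$ and $x\in\Sigma$. We call $\om$ \emph{$\delta$-flat in $B(x,r)$} if, for some unit vector $e$,
\[
\{y\in\overline{B(x,r)}:\ \pm(y-x)\cdot e>\delta r\}\subset\om^\pm .
\]
It is \emph{$\delta$-Reifenberg flat} if, for each compact $K\subset\Sigma$, it is $\delta$-flat in all sufficiently small balls centered on $K$. By Federer's theorem $\nu$ is then defined $\sigma$-a.e. If in addition $\nu\in\BMO$ with constant $\delta$, then $\om$ is a \emph{$\delta$-chord-arc domain}. It is a \emph{vanishing chord-arc domain} if it is $\delta$-chord-arc for some $\delta<\delta_n$ and $\nu\in\VMO$. The value of the dimensional constant $\delta_n\le\frac12$ plays no role below.
\end{definition}

\begin{remark}
In \cite{BEGTZ} one also asks that, inside $\overline{B(x,r)}$, the Hausdorff distance between $\Sigma$ and a plane through $x$ be at most $\delta r$. This follows from Definition \ref{d:flat} with $C\delta$ in place of $\delta$, because every segment from $\om^+$ to $\om^-$ meets $\Sigma$. So the two definitions agree up to a constant factor in $\delta$.
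\end{remark}

Let $u^\pm$ be the Green function of $\om^\pm$ with pole $X^\pm$, extended by zero. Ahlfors regular boundaries satisfy Wiener's criterion. Hence, away from the pole, $u$ is continuous, positive exactly in $\om$, and satisfies $\Delta u=\omega$ in the sense of distributions (see \cite{AG01} or \cite[Section 3]{HLMN17}). If $x\in\Sigma$ and $X\notin\overline{B(x,2r)}$, then subharmonicity, Jensen's formula and $u(x)=0$ give
\begin{equation}\label{e:jensen}
\sup_{B(x,r)}u\le C\fint_{\partial B(x,2r)}u\,d\Hn=C'\int_0^{2r}\frac{\omega(B(x,t))}{t^{n-1}}\,dt .
\end{equation}
In particular, every ball centered on $\Sigma$ has positive harmonic measure. Also $u\Delta u=0$ away from the pole. By mollification, $u\in W^{1,2}_{\loc}$ there and
\begin{equation}\label{e:cacc}
2\int\phi\,|\nabla u|^2=\int u^2\Delta\phi\qquad\text{if }X\notin\spt\phi .
\end{equation}
For $x\in\Sigma$ and $\eps>0$ we write
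\[
u_{x,\eps}(y)=\frac{u(x+\eps y)}{\eps},\qquad k_\eps(x)=\frac{\omega(B(x,\eps))}{\sigma(B(x,\eps))}.
\]

\begin{definition}[Blow-up sequences]
A \emph{blow-up sequence} is a sequence of pairs $\om_j^\pm$ with the same $C_A$ and with $0\in\Sigma_j$, together with numbers $R_j\to\infty$ such that $\diam\Sigma_j$ and $|X_j^\pm|$ exceed $4R_j$. We multiply $u_j^\pm$, $\omega_j^\pm$ and $k_j^\pm$ by positive constants so that $\omega_j^\pm(B_1)=\sigma_j(B_1)$. We write $\om_j\to H_e$ if every compact subset of $H_{\pm e}$ lies in $\om_j^\pm$ for large $j$.
\end{definition}

\begin{remark}[Uniformity]\label{r:unif}
If $x_j\in\Sigma_j$ and $s_j>0$ are bounded, then $(\om_j^\pm-x_j)/s_j$ is again a blow-up sequence, with $R_j$ replaced by a fixed multiple. We call it a \emph{rescaling}. Its normalized Green functions are $(u_j)_{x_j,s_j}/(k_j)_{s_j}(x_j)$. The hypotheses \eqref{e:K} and \eqref{e:N} below pass to subsequences and to rescalings. So if one of them forces a quantity attached to $B_1$ to tend to zero along a subsequence, then, arguing by contradiction, the corresponding quantity for $B(x,s)$ tends to zero uniformly in $x\in\Sigma_j\cap B_R$ and $0<s\le R$, for each $R$.
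\end{remark}

\begin{lemma}[Compactness]\label{l:cpt}
Consider a blow-up sequence.
\begin{itemize}
\item[(a)] Along a subsequence $\sigma_j\wk\mu$, and $0\in\spt\mu$. If $\spt\mu\subset e^\perp$, then each cap $\{y\in\overline{B_R}:\pm y\cdot e\ge\delta\}$, $\delta>0$, lies in one of $\om_j^+$, $\om_j^-$ for large $j$.
\item[(b)] Let $v_j$ be positive multiples of $u_j$ with $\limsup_j\sup_{B_R}v_j<\infty$ for every $R$. Along a subsequence, $v_j$ converges in $L^2_{\loc}$ to a locally bounded subharmonic function $V\ge0$, and $\Delta v_j\wk\Delta V$. If $V=\ell_p$, the convergence holds in $W^{1,2}_{\loc}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The upper Ahlfors bound gives the subsequence. By the lower bound, every accumulation point of a sequence $x_j\in\Sigma_j$ lies in $\spt\mu$. So a cap eventually misses $\Sigma_j$, and it is connected.

(b) By \eqref{e:cacc}, $v_j$ is bounded in $W^{1,2}_{\loc}$, which gives the first assertion. The function $\ell_p$ also satisfies \eqref{e:cacc}. So if $V=\ell_p$, then $\int\phi|\nabla v_j|^2\to\int\phi|\nabla V|^2$, and the weak convergence of the gradients is strong.
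\end{proof}

\section{A Rellich Identity on Ahlfors Regular Boundaries}\label{s:rellich}

Fix $\phi$ with $X\notin\spt\phi$. For $v\in W^{1,2}_{\loc}$ define the vector
\[
Q_\phi(v)=\int\big(|\nabla v|^2\nabla\phi-2(\nabla v\cdot\nabla\phi)\nabla v\big)\,dy .
\]
It is continuous under convergence in $W^{1,2}_{\loc}$. Since $\int_{H_e}\nabla\phi=-e\int\phi\,d\lambda_e$,
\begin{equation}\label{e:Qflat}
Q_\phi(\ell_{ce})=c^2e\int\phi\,d\lambda_e\qquad\text{for }c>0 .
\end{equation}
For smooth $v$, the identity $\dv(2\partial_iv\,\nabla v-|\nabla v|^2e_i)=2\partial_iv\,\Delta v$ gives $Q_\phi(v)=2\int\phi\,\Delta v\,\nabla v$. We apply this to $v=u*\eta_\eps$, where $\eta_\eps=\eps^{-n}\eta(\cdot/\eps)$ and $\eta\in C_c^\infty(B_1)$ is radial and nonnegative with integral one. For $\eps<\dist(X,\spt\phi)$ we get
\begin{equation}\label{e:moll}
Q_\phi(u*\eta_\eps)=\int T_\eps\,d\omega,\qquad\text{where}\quad T_\eps=2\big(\phi\,\nabla u*\eta_\eps\big)*\eta_\eps .
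\end{equation}
The function $T_\eps$ is supported within distance $\eps$ of $\spt\phi$, and it detects the slope of $u$: for all $x\in\Sigma$ and $p\in\rn$,
\begin{equation}\label{e:T}
|T_\eps(x)-\phi(x)p|\le C_\phi\big(\|u_{x,\eps}-\ell_p\|_{L^1(B_2)}+\eps|p|\big).
\end{equation}
To see this, change variables to write
\[
T_\eps(x)=2\int\phi(x+\eps y)\,(u_{x,\eps}*\nabla\eta)(y)\,\eta(y)\,dy .
\]
Replacing $u_{x,\eps}$ by $\ell_p$ and then $\phi(x+\eps y)$ by $\phi(x)$ produces the two errors in \eqref{e:T}. What remains is $2\phi(x)p\int(1_{\{y\cdot p>0\}}*\eta)\,\eta$. This equals $\phi(x)p$ because $\eta$ is even.

\begin{lemma}[Rellich identity]\label{l:rellich}
Let $B$ be an open ball with $X\notin B$ and $\sigma(B\setminus\partial^*\om)=0$. Suppose that $\omega=k\sigma$ in $B$, with $k\in L^2(B,\sigma)$. Then
\[
Q_\phi(u)=\int\phi\,k^2\nu\,d\sigma\qquad\text{for all }\phi\in C_c^\infty(B).
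\]
\end{lemma}

\begin{proof}
We let $\eps\to0$ in \eqref{e:moll}. The left side tends to $Q_\phi(u)$. Let $m\in L^2(\sigma)$ be the Hardy--Littlewood maximal function of $k1_B$ with respect to $\sigma$. By \eqref{e:jensen},
\begin{equation}\label{e:dom}
\sup_{B_R}u_{x,\eps}\le CR\,m(x)\qquad\text{if }x\in\Sigma\text{ and }\overline{B(x,2R\eps)}\subset B .
\end{equation}
Taking $p=0$ in \eqref{e:T}, we find $|T_\eps|\le C_\phi m$ on $\Sigma$ for small $\eps$. Moreover $\int_B m\,d\omega=\int_Bmk\,d\sigma<\infty$. By dominated convergence it suffices to show that $T_\eps\to\phi k\nu$ at $\sigma$-a.e.\ point of $B$.

Let $x\in B\cap\partial^*\om$ be a Lebesgue point of $k$ with $m(x)<\infty$, and put $p=k(x)\nu(x)$. By \eqref{e:dom} and Lemma \ref{l:cpt}(b), every sequence $\eps\to0$ has a subsequence along which $u_{x,\eps}\to U$ in $L^2_{\loc}$. By De Giorgi's theorem, $U=0$ a.e.\ in $H_{-\nu(x)}$ and $\Delta U=k(x)\lambda_{\nu(x)}=\Delta\ell_p$. So $U-\ell_p$ is harmonic in $\rn$ and vanishes on a half-space, whence $U=\ell_p$. Therefore $u_{x,\eps}\to\ell_p$ in $L^2_{\loc}$, and \eqref{e:T} gives $T_\eps(x)\to\phi(x)p$.
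\end{proof}

\section{An Application to the Two Phase Problem}

\subsection{The Normal from Control on the Poisson Kernels}\label{s:ktonu}

\begin{proposition}\label{p:K}
Consider a blow-up sequence such that
\begin{equation}\label{e:K}\tag{K}
\omega_j^\pm=k_j^\pm\sigma_j\qquad\text{and}\qquad\kappa_j:=\max_\pm\,[\log k_j^\pm]_{R_j}\to0 .
\end{equation}
Then, along a subsequence, there is a unit vector $e$ such that $\om_j\to H_e$. Moreover, for each $R$, the normal $\nu_j$ is defined $\sigma_j$-a.e.\ in $B_R$ for large $j$, and $\int_{B_R}|\nu_j-e|^2d\sigma_j\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit is flat.} Let $a_j^\pm(t)=(k_j^\pm)_{B_t}$, so that $a_j^\pm(1)=1$. By \eqref{e:JN}, $a_j^\pm(s)/a_j^\pm(t)=1+O(\kappa_j)$ whenever $t/2\le s\le t\le R_j/\Lambda$. Iterating, we see that $a_j^\pm(t)\to1$ for each $t$, and that $a_j^\pm(t)\le2\max(t,1/t)^{1/2}$ for $t\le R_j/\Lambda$ and large $j$. Hence \eqref{e:JN} and \eqref{e:jensen} give, for each $R\ge1$,
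\begin{equation}\label{e:kto1}
\int_{B_R}|k_j^\pm-1|^2d\sigma_j\to0\qquad\text{and}\qquad\limsup_j\,\sup_{B_R}u_j^\pm\le CR^{3/2}.
\end{equation}
By Lemma \ref{l:cpt} we may assume that $\sigma_j\wk\mu$ and $u_j^\pm\to U^\pm$ in $L^2_{\loc}$. By \eqref{e:kto1}, $\Delta U^+=\mu=\Delta U^-$. So $h=U^+-U^-$ is harmonic in $\rn$ with growth $O(R^{3/2})$, and it is therefore affine. Since $u_j^+u_j^-=0$, we have $U^\pm=\max(\pm h,0)$. Since $0\in\spt\mu$, the function $h$ is not constant and $h(0)=0$. Thus, for some $c>0$ and some unit vector $e$,
\[
U^\pm=\ell_{\pm ce},\qquad\mu=c\lambda_e .
\]
As $U^\pm>0$ in $H_{\pm e}$, Lemma \ref{l:cpt}(a) shows that $\om_j\to H_e$.

\emph{Step 2: the normal exists.} Fix $R$. By Step 1 and Remark \ref{r:unif}, for large $j$ the domain $\om_j$ is $\frac12$-flat in every ball $B(x,s)$ with $x\in\Sigma_j\cap B_R$ and $s\le1$. Federer's theorem gives $\sigma_j(B_R\setminus\partial^*\om_j)=0$. Consequently, for every $\phi$,
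\begin{equation}\label{e:GG}
\int\phi\,\nu_j\,d\sigma_j=-\int_{\om_j}\nabla\phi\ \longrightarrow\ e\int\phi\,d\lambda_e .
\end{equation}

\emph{Step 3: $c=1$.} By Lemma \ref{l:cpt}(b), $u_j\to\ell_{ce}$ in $W^{1,2}_{\loc}$. Using in turn \eqref{e:Qflat}, Lemma \ref{l:rellich}, \eqref{e:kto1} and \eqref{e:GG}, we get
\[
c^2e\int\phi\,d\lambda_e=\lim_jQ_\phi(u_j)=\lim_j\int\phi\,k_j^2\nu_j\,d\sigma_j=\lim_j\int\phi\,\nu_j\,d\sigma_j=e\int\phi\,d\lambda_e .
\]
So $c=1$, that is, $\sigma_j\wk\lambda_e$. By \eqref{e:GG} again,
\[
\int\phi\,|\nu_j-e|^2d\sigma_j=2\int\phi\,d\sigma_j-2e\cdot\int\phi\,\nu_j\,d\sigma_j\to0 .\qedhere
\]
\end{proof}

\subsection{The Poisson Kernels from Control on the Normal}\label{s:nutok}

In this subsection we consider blow-up sequences such that
\begin{equation}\label{e:N}\tag{N}
\sigma_j(\Sigma_j\setminus\partial^*\om_j)=0\qquad\text{and}\qquad[\nu_j]_{R_j}\to0 .
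\end{equation}
We first identify the limits. The opening paragraph of the next proof is a form of the compactness argument in \cite[Section 3]{BEGTZ}.

\begin{lemma}\label{l:N}
Assume \eqref{e:N}. Along a subsequence, there is a unit vector $e$ such that $\int_{B_R}|\nu_j-e|^2d\sigma_j\to0$ for each $R$, and
\[
\om_j\to H_e,\qquad\sigma_j\wk\lambda_e,\qquad\omega_j\wk\lambda_e,\qquad u_j\to\ell_e\ \text{ in }W^{1,2}_{\loc}.
\]
\end{lemma}

\begin{proof}
We may assume that $(\nu_j)_{B_1}\to e$, that $\sigma_j\wk\mu$, and, by compactness in $BV$, that $1_{\om_j}\to1_E$ in $L^1_{\loc}$. By \eqref{e:N}, $\int_{B_R}|\nu_j-e|^2d\sigma_j\to0$ for each $R$, so $|e|=1$. Passing to the limit in $D1_{\om_j}=\nu_j\sigma_j$ gives $D1_E=e\mu$. Hence $1_E$ is a nondecreasing function of $y\cdot e$. Since $0\in\spt\mu$, it follows that $E=H_e$ and $\mu=\lambda_e$. By Lemma \ref{l:cpt}(a), $\om_j\to H_e$.

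By Remark \ref{r:unif}, the flatness just proved holds uniformly in balls of bounded center and radius. Carleson's estimate (Lemma \ref{l:carleson}) then shows that $v_j=u_j/u_j(e)$ is locally bounded, uniformly for large $j$. Let $V$ be a limit as in Lemma \ref{l:cpt}(b). It vanishes in $H_{-e}$, is harmonic in $H_e$, and has $V(e)=1$. For $z\in e^\perp$ let $L=\limsup_{y\to z}V(y)<\infty$. Upper semicontinuity and the sub-mean value property give
\[
L\le V(z)\le\liminf_{r\to0}\fint_{B(z,r)}V\le L/2,
\]
so $L=0$. A positive harmonic function in a half-space that vanishes continuously on the boundary is linear \cite[Chapter 7]{ABR01}. Hence $V=\ell_e$ and $\Delta v_j\wk\lambda_e$. Finally $u_j(e)=\sigma_j(B_1)/(\Delta v_j)(B_1)\to1$, so $u_j$ has the same limit as $v_j$.
\end{proof}

We do not yet know that the Poisson kernels exist, so we work with the averages $k_\eps$. Given $\eps_j\in(0,1]$, set
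\[
f_j(x)=\frac{\omega_j(B(x,\eps_j))}{\sigma_j(B(x,\eps_j))},\qquad p_j(x)=f_j(x)\,(\nu_j)_{B(x,\eps_j)} .
\]
Apply Lemma \ref{l:N} to the rescalings of radius $\eps_j$, as in Remark \ref{r:unif}. For each $R$ we find, uniformly in $x\in\Sigma_j\cap B_R$ and $y\in\Sigma_j\cap B(x,R\eps_j)$,
\begin{gather}
\frac{f_j(y)}{f_j(x)}\to1,\qquad\frac{\sigma_j(B(y,\eps_j))}{\sigma_j(B(x,\eps_j))}\to1,\label{e:slow}\\
\big\|(u_j)_{x,\eps_j}-\ell_{p_j(x)}\big\|_{L^1(B_2)}=o(f_j(x)).\label{e:slope}
\end{gather}
We also record that, by Fubini's theorem,
\begin{equation}\label{e:fubini}
\int gf_j\,d\sigma_j=\int S_jg\,d\omega_j,\qquad\text{where}\quad S_jg(x)=\int_{B(x,\eps_j)}\frac{g(y)\,d\sigma_j(y)}{\sigma_j(B(y,\eps_j))}.
\end{equation}

\begin{proposition}\label{p:N}
Assume \eqref{e:N}, and let $\eps_j\in(0,1]$. Then $[\log f_j]_R\to0$ for every $R$.
\end{proposition}

\begin{proof}
Fix $0<\kappa\le\kappa_0$, and call a ball $B$ centered on $\Sigma_j$ \emph{bad} if $\osc(\log f_j,B)>\kappa$. Suppose that, along a subsequence, there are bad balls with center in $B_R$ and radius at most $R$.

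\emph{Step 1: a smallest bad ball.} Start from such a ball $B(x,r)$. If some bad ball has center in $B(x,5r)$ and radius at most $r/2$, pass to it, and repeat. The centers stay in $B_{11R}$. By \eqref{e:slow}, for each $L$ and all large $j$, bad balls centered in $B_{11R}$ have radius greater than $L\eps_j$. So the process stops, at a ball $B(x_j,r_j)$ with $\eps_j/r_j\to0$. Rescale this ball to $B_1$, which multiplies $f_j$ by a constant. We may thus assume that
\begin{equation}\label{e:minimal}
B_1\text{ is bad},\qquad\eps_j\to0,\qquad[\log f_j]_{x,1/2}\le\kappa\ \text{ for all }x\in\Sigma_j\cap B_4,
\end{equation}
and that the conclusions of Lemma \ref{l:N} hold.

\emph{Step 2: integrability.} By \eqref{e:slow}, $S_j\phi=\phi+o(1)$ uniformly on $\Sigma_j$. So \eqref{e:fubini} and $\omega_j\wk\lambda_e$ give $f_j\sigma_j\wk\lambda_e$. In particular, the averages of $f_j$ over balls of radius $1/(2\Lambda)$ centered on $\Sigma_j\cap B_4$ tend to $1$ uniformly. By \eqref{e:minimal}, we may apply \eqref{e:JN} to these balls. Boundedly many of them cover $\Sigma_j\cap B_4$, so
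\begin{equation}\label{e:L4}
\int_{B_4}(f_j^4+f_j^{-4})\,d\sigma_j\le C .
\end{equation}
Taking $g=f_j1_{B_4}$ in \eqref{e:fubini} and using \eqref{e:slow}, we also get $\int_{B_3}f_j\,d\omega_j\le C$.

\emph{Step 3: the Rellich identity.} Let $\phi\in C_c^\infty(B_2)$, and let $T_j$ be the function in \eqref{e:moll} for $u_j$ and $\eps_j$. Uniformly on $\Sigma_j\cap B_3$ we have
\[
T_j=\phi\,p_j+o(f_j)\qquad\text{and}\qquad S_j(\phi f_j\nu_j)=\phi\,p_j+o(f_j).
\]
The first relation follows from \eqref{e:T} and \eqref{e:slope}, and the second from \eqref{e:slow}. Both left sides vanish outside $B_3$. Integrate with respect to $\omega_j$, and use \eqref{e:fubini}, \eqref{e:moll} and Step 2. Since $u_j*\eta_{\eps_j}\to\ell_e$ in $W^{1,2}_{\loc}$, we obtain
\[
\int\phi\,f_j^2\nu_j\,d\sigma_j=Q_\phi(u_j*\eta_{\eps_j})+o(1)\ \longrightarrow\ e\int\phi\,d\lambda_e .
\]
By \eqref{e:L4}, Lemma \ref{l:N} and the Cauchy--Schwarz inequality, $\int_{B_2}f_j^2|\nu_j-e|\,d\sigma_j\to0$. So $\int\phi f_j^2\,d\sigma_j\to\int\phi\,d\lambda_e$. The integrals $\int\phi f_j\,d\sigma_j$ and $\int\phi\,d\sigma_j$ have the same limit, and therefore
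\[
\int\phi\,(f_j-1)^2d\sigma_j\to0 .
\]
Now $(\log t)^2\le(t-1)(1-1/t)$ for $t>0$. With \eqref{e:L4} and the Cauchy--Schwarz inequality, this gives $\int_{B_1}(\log f_j)^2d\sigma_j\to0$. So $B_1$ is not bad for large $j$, contrary to \eqref{e:minimal}.
\end{proof}

\subsection{Free Boundary Results}\label{s:results}

The two propositions give the following form of Theorem \ref{t:main} with small constants.

\begin{theorem}\label{t:quant}
For each $\kappa\in(0,\frac12]$ there is $\delta=\delta(n,C_A,\kappa)>0$ such that the following hold for every pair.
\begin{itemize}
\item[(a)] If $\omega^\pm=k^\pm\sigma$ and $\log k^\pm\in\BMO$ with constant $\delta$, then $\om^\pm$ are $\kappa$-chord-arc domains.
\item[(b)] If $\sigma(\Sigma\setminus\partial^*\om)=0$ and $\nu\in\BMO$ with constant $\delta$, then $\omega^\pm=k^\pm\sigma$ and $\log k^\pm\in\BMO$ with constant $\kappa$.
\end{itemize}
\end{theorem}

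\begin{proof}
(a) Otherwise, for each $j$ some pair satisfies the hypothesis with $\delta=1/j$ and is not $\kappa$-chord-arc. It then has arbitrarily small balls $B$, centered on a compact subset of $\Sigma_j$, in which either $\kappa$-flatness fails or $\osc(\nu_j,B)>\kappa$. Choose a small enough one and rescale it to $B_1$. This produces a blow-up sequence satisfying \eqref{e:K} with $R_j=j$, and contradicts Proposition \ref{p:K}.

(b) By symmetry it is enough to treat $\omega=\omega^+$, and we may assume $\kappa\le\kappa_0$. The same argument by contradiction, now with Proposition \ref{p:N}, gives a $\delta$ with this property: under the hypothesis of (b), all sufficiently small balls $B=B(x,r)$ centered on a given compact subset of $\Sigma$ satisfy
\begin{equation}\label{e:final}
[\log k_\eps]_{x,\Lambda r}\le\kappa\qquad\text{for all }0<\eps\le r .
\end{equation}
Fix such a ball. For $\eps\le r/2$, Fubini's theorem and Ahlfors regularity give
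\[
C^{-1}\omega(\tfrac12B)\le\int_Bk_\eps\,d\sigma\le C\omega(2B).
\]
So by \eqref{e:final} and \eqref{e:JN}, $k_\eps$ and $1/k_\eps$ stay bounded in $L^4(B,\sigma)$ as $\eps\to0$. Let $F\subset\Sigma\cap B$ be compact, with $\eps$-neighborhood $F_\eps$. For small $\eps$, Fubini's theorem and H\"older's inequality give
\[
\omega(F)\le C\int_{F_\eps}k_\eps\,d\sigma\le M\sigma(F_\eps)^{3/4},
\]
with $M$ independent of $F$ and $\eps$. Letting $\eps\to0$, we see that $\omega\ll\sigma$ in $B$, and so on all of $\Sigma$. By Lebesgue's theorem, $k_\eps\to k=d\omega/d\sigma$ at $\sigma$-a.e.\ point. Since $\log k_\eps$ is bounded in $L^4(B,\sigma)$, it converges to $\log k$ in $L^2(B,\sigma)$. Now \eqref{e:final} gives $\osc(\log k,B)\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume (ii). By Theorem \ref{t:quant}(a), $\om^\pm$ are $\kappa$-chord-arc domains for every $\kappa\in(0,\frac12]$, which gives (i). Assume (i), and choose any poles. By Federer's theorem $\sigma(\Sigma\setminus\partial^*\om)=0$. So Theorem \ref{t:quant}(b) applies for every $\kappa$, which gives (ii).
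\end{proof}

\begin{remark}
The constant $\delta$ in Theorem \ref{t:quant} comes from compactness. We do not recover the power-type bound for flatness in terms of the oscillation of $\nu$, or the Lipschitz approximation theorem, which are separate results of \cite{BEGTZ}.
\end{remark}

\appendix

\section{Carleson's Estimate in Flat Domains}\label{s:carleson}

The following estimate was used in Lemma \ref{l:N}. It is classical in nontangentially accessible domains \cite{JK82a}. Since our hypotheses are only local, we include a proof, in the spirit of Domar \cite{Dom57}.

\begin{lemma}\label{l:carleson}
Consider a blow-up sequence with $\om_j\to H_e$. Suppose that, for each $R$ and all large $j$, the domain $\om_j$ is $\frac1{100}$-flat in every ball $B(z,s)$ with $z\in\Sigma_j\cap B_R$ and $s\le4$. Then $v_j=u_j/u_j(e)$ satisfies $\limsup_j\sup_{B_R}v_j<\infty$ for every $R$.
\end{lemma}

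\begin{proof}
Fix $R\ge1$, let $j$ be large, and write $d_j=\dist(\cdot,\Sigma_j)$. Take $y\in\om_j\cap B_{R+2}$ with $d=d_j(y)<1$. Let $z\in\Sigma_j$ be a nearest point to $y$, and let $e'$ be the direction given by flatness in $B(z,4d)$. Since $B(y,d)\subset\om_j$, we have $(y-z)\cdot e'\ge\frac{24}{25}d$. Put $y'=y+\frac d2e'$. The ball $B(y',\frac43d)$ lies in $B(z,4d)\cap\{w:(w-z)\cdot e'>\frac d{25}\}$, and hence in $\om_j$. So $d_j(y')\ge\frac43d$, while $v_j(y)\le Cv_j(y')$ by Harnack's inequality.

Start from any $y\in\om_j\cap B_R$, and repeat this step as long as the distance to $\Sigma_j$ is less than $1$. The total displacement is at most $2$. We reach a point $y^*\in\om_j\cap B_{R+2}$ with $d_j(y^*)\ge1$ and
\[
v_j(y)\le C_R\,d_j(y)^{-\beta}v_j(y^*),\qquad\text{where }\beta=\beta(n)>0 .
\]
Because $\om_j\to H_e$, we have $y^*\cdot e\ge\frac12$. Harnack's inequality on a fixed connected neighborhood of the cap $\{w\in\overline{B_{R+2}}:w\cdot e\ge\frac12\}$ gives $v_j(y^*)\le C_R$. Thus $v_j\le C_Rd_j^{-\beta}$ in $B_R$.

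By Ahlfors regularity, $|\{y\in B_R:d_j(y)<t\}|\le C_Rt$. So with $q=1/(2\beta)$,
\[
\int_{B_R}v_j^q\le C_R\int_{B_R}d_j^{-1/2}\le C_R .
\]
Nonnegative subharmonic functions $v\in W^{1,2}(B_R)$ satisfy $\sup_{B_{R/2}}v\le C_q(\fint_{B_R}v^q)^{1/q}$ for every $q>0$ \cite[Theorem 4.1]{HL11}. Applying this to $v_j$ completes the proof.
\end{proof}

\end{document}
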